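\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Finding vertex number one in logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of reaching vertex 1 of the preferential attachment graph $G_n$ by a search that sees only the neighbors of the vertices it visits, together with their degrees. Frieze and Pegden showed that $O(\omega\log n)$ steps suffice, for any $\omega\to\infty$, when the number $m$ of edges per vertex is large. For general $m$ the best bound was the $O(\log^4n)$ of Borgs et al. We show that the answer is $\Theta(\log n)$ for every $m\ge2$. The ratio of the leading constants in our upper and lower bounds tends to 1 as $m\to\infty$. We also prove, for all $m\ge6$, the conjecture of Frieze and Pegden that their own algorithm runs in time $O(\log n)$.
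\end{abstract}

\section{Introduction}
We work with the preferential attachment graph $G_n$ of Barab\'asi and Albert \cite{BA}, in the form studied by Bollob\'as and Riordan \cite{BR}. Fix $m\ge2$. The vertex set is $[n]$, and $mn$ edges are added one at a time. The $j$th edge has \emph{source} $w=\lceil j/m\rceil$. Its \emph{target} is $u\le w$ with probability $(d+\one_{u=w})/(2j-1)$, where $d$ is the current degree of $u$. The edges with source $w$ are the \emph{left edges} of $w$. A neighbor $u\ne w$ of $w$ is a \emph{left neighbor} if $u<w$ and a \emph{right neighbor} otherwise. We write $d(u)$ for the degree of $u$ in $G_n$. (We exclude $m=1$ because the graph is then w.h.p.\ disconnected.)

A \emph{local search} begins by seeing one vertex $v_0$. In each step it \emph{opens} a vertex that it has seen, and thereby sees all neighbors of that vertex and their degrees. It does not know the indices of vertices, but it recognizes vertex 1. Borgs, Brautbar, Chayes, Khanna and Lucier \cite{BBCKL} proved that always opening the available vertex of largest degree finds vertex 1 in $O(\log^4n)$ steps w.h.p. They were motivated by a question of Bollob\'as and Riordan, who had suggested that two given vertices might be joined locally in a logarithmic number of steps. There is also a literature on identifying vertex 1 when the whole graph is visible; see \cite{BDL,BH}.

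Frieze and Pegden \cite{FP} gave a faster algorithm which is just a walk. Call a vertex a \emph{hub} if its degree is at least $n^{1/2}/\log^{1/100}n$. Their Degree Climbing Algorithm {\sc DCA} has three stages.
\begin{itemize}
\item It runs a simple random walk until it has mixed.
\item In its \emph{main loop}, it repeatedly moves to a random one of the $\lfloor m/2\rfloor$ neighbors of largest degree, breaking ties at random, until it reaches a hub. It gives up after $2\omega\log_{4/3}n$ rounds, where $\omega\to\infty$ is arbitrary.
\item It finishes with Step 3 below.
\end{itemize}
They proved that for sufficiently large $m$ this finds vertex 1 in time $O(\omega\log n)$ w.h.p. They conjectured that the time is $O(\log n)$, and asked what happens when $m=2$. As a lower bound they noted the diameter, which is asymptotic to $\log n/\log\log n$ \cite{BR}.

To cover all $m\ge2$ we use the following Non-backtracking Climbing Algorithm.

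\medskip
\noindent{\bf Algorithm {\sc NCA}:}
\begin{enumerate}[label=\textbf{Step \arabic*},leftmargin=*]
\item Begin at the given vertex $v_0$, with $t=0$.
\item While $v_t$ is not a hub, let $v_{t+1}$ have the largest degree among the neighbors of $v_t$ other than $v_{t-1}$, breaking ties at random, and increase $t$ by one.
\item Run a simple random walk on the subgraph induced by the vertices of degree at least $n^{1/2}/\log^{1/20}n$, stopping at vertex 1.
\end{enumerate}
Step 3 and the thresholds are taken from \cite{FP}. Walks that seek the largest degree go back to Adamic, Lukose, Puniyani and Huberman \cite{ALPH} and to Kim, Yoon, Han and Jeong \cite{KYHJ}, who observed logarithmic path lengths in simulations. As in \cite{FP}, we assume that neighbor lists are sorted by degree, so that a round of either main loop takes constant time.

Let $H_m=1+\frac12+\dots+\frac1m$ and let $\gamma$ be Euler's constant. Let $\Gamma_j$ denote a sum of $j$ independent exponential variables of rate one. With $\Gamma_{m-1},\Gamma_m$ independent, put
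\[
b_m=\frac{\E(\Gamma_{m-1}-\Gamma_m)_+^3}{2m(m-1)},\qquad
\mu_m=H_{m-1}+H_m-\gamma-\log\frac{m+2}{1-b_m}.
\]
We check in Lemma \ref{mu} that $\mu_m>0$ for all $m\ge2$ and that $\mu_m=H_m-O(m^{-1/2})$. By a \emph{random start} we mean that $v_0$ is chosen uniformly, or with probability proportional to degree. Our main results are as follows.

\begin{theorem}\label{upper}
Let $m\ge2$ and $\e>0$. From any prescribed vertex $v_0=v_0(n)$, or from a random start, w.h.p.\ {\sc NCA} finds vertex 1 within $\big(\frac1{2\mu_m}+\e\big)\log n$ steps, and in time $O(\log n)$.
\end{theorem}

\begin{theorem}\label{lower}
Let $m\ge2$ and $\e>0$. From a random start, every local search w.h.p.\ fails to see vertex 1 in its first $\frac{1-\e}{2H_m}\log n$ steps. This remains true if it is told the index of each vertex it sees, and may spend any of its steps opening a uniformly random vertex.
\end{theorem}

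\begin{theorem}\label{dca}
Let $m\ge6$. Then w.h.p.\ {\sc DCA} finds vertex 1 in time $O(\log n)$. The same holds if its initial random walk is omitted and it starts from any prescribed vertex.
\end{theorem}

So the local complexity of finding vertex 1 is $\Theta(\log n)$, which exceeds the diameter by a factor of order $\log\log n$. Running {\sc NCA} from two given vertices joins them in $O(\log n)$ steps, as Bollob\'as and Riordan suggested. Theorem \ref{dca} proves the conjecture of \cite{FP}. Some restriction on $m$ is needed there, since {\sc DCA} fails for $m=2,3$; see Section \ref{conc}.

\subsection*{Outline of the paper}
In Section \ref{prelim} we condition on the entire degree sequence. Reading a degree then reveals nothing new, and the edges still have a simple conditional law. We also prove the inequalities that drive the two algorithms. They concern a rescaled neighborhood in the P\'olya-point tree of Berger, Borgs, Chayes and Saberi \cite{BBCS}. (Sly and Yang \cite{SY} have recently used that tree to prove cutoff for the simple random walk.)

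Section \ref{main} treats both main loops together. We give each vertex a potential that depends on its index and its normalized degree, and obtain a supermartingale that decays geometrically. This removes the factor $\omega$. Section \ref{seclower} proves Theorem \ref{lower}. The following parameters recur.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{rll}
&{\bf Definition}&{\bf Role}\\
$y_u$&$d(u)(u/n)^{1/2}$&Normalized degree, typically of order 1.\\
$\theta,\kappa,\beta$&Section \ref{ineq}&Positive constants, with $\theta\le1$.\\
$V(u)$&$u^{\theta/2}(1+\kappa y_u)$&The potential.\\
$\Delta$&$\log\log n$&Degree at which the potential takes over.\\
$\Lambda$&$\Delta^{\theta/10}$&Bound on $y_u$ early in the walk.\\
$k$&$\lfloor m/2\rfloor$ ({\sc DCA}), 1 ({\sc NCA})&Number of choices in a round.
\end{tabular}
\end{center}

\noindent{\bf Notation:} Logarithms are natural and $x_+=\max\{x,0\}$. We write $e\to u$ if edge $e$ has target $u$, and $e\to[x]$ if its target is at most $x$. The parameter $m$ is fixed and $n$ is large.

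\section{Preliminaries}\label{prelim}
\subsection{A conditional model}
The \emph{environment} consists of the degree sequence, the set of edges that are loops, and $v_0$. It determines
\[
a(u)=d(u)-m,\qquad S(x)=\sum_{u\le x}d(u),\qquad Q(x)=S(x)-2mx.
\]
Here $a(u)$ counts the edges with target $u$, and $Q(x)$ counts those with $\text{target}\le x<\text{source}$.

The probability of an outcome of $G_n$ is a product over its edges, with fixed denominators. If $u$ has $\ell$ loops, then their numerators depend only on which left edges of $u$ they are. The other edges with target $u$ have numerators $m+\ell,m+\ell+1,\dots,d(u)-1$. Hence, given the environment, all consistent assignments of targets are equally likely.

We regard the loops as revealed at the outset, and reveal further edges adaptively. In particular, we may reveal all edges at a vertex $v$. Since $a(v)$ is known, this gives no information beyond the targets of those edges. So the unrevealed targets always remain uniformly distributed over the consistent assignments. Let $a'(x)$ and $Q'(x)$ be the analogues of $a(x)$ and $Q(x)$ that count only unrevealed edges. They are determined by the environment and the revealed edges.

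\begin{lemma}\label{pool}
Let $e$ be an unrevealed edge with source $w$, and let $u\le x<w$. Given the environment and the revealed edges,
\[
\Pr(e\to[x])=\prod_{x<z<w}\Big(1-\frac{a'(z)}{Q'(z)}\Big),\qquad
\Pr(e\to u\mid e\to[x])\le\frac{a(u)}{Q'(x)}.
\]
\end{lemma}
\begin{proof}
For $z=n-1,\dots,1$ in turn, let $z$ choose uniformly $a'(z)$ of the unrevealed edges that have source greater than $z$ and have not yet been chosen. There are always exactly $Q'(z)$ such edges, so this generates a uniform consistent assignment. The product formula follows. The $Q'(x)$ edges available to $x$ play symmetric roles from that stage on, and at most $a(u)$ of them go to $u$. This gives the inequality.
\end{proof}

\subsection{Important properties}
We need the following properties of the environment.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item\label{P1} For each $p\ge1$, $\sum_{u\le x}(y_u^p+y_u^{-1})=O(x)$ uniformly in $x\le n$. In particular $y_u^{-1}=O(u)$, and $y_u=O(u^\e)$ for each $\e>0$.
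\item\label{P2} If $v\to\infty$ and $v/n\to0$, then for each fixed $R$ the measure $v^{-1}\sum_{u\le R^2v}\delta_{(\sqrt{u/v},\,y_u)}$ converges weakly to the product of $2r\,dr$ on $[0,R]$ and the law of $\Gamma_m$. Also $Q(v)\sim S(v)\sim2m\sqrt{vn}$.
\item\label{P3} The sum of $u^{-1/100}$ over the vertices $u$ with a loop is $O(1)$.
\item\label{P4} For some constants $c,x_0>0$ we have $Q(x)\ge c\sqrt{x/n}\,(n-x)$ whenever $x_0\le x\le n-n^{1/3}$. Also $a(u)=0$ for $u>n-n^{1/3}$.
\item\label{P5} For each $p\ge1$, $\sum_{u>n/2}a(u)^p/(n-u+1)=O(\log\Delta)$.
\item\label{P6} Either $v_0$ is a hub, or it has no loop and $\Lambda^{-1}\le y_{v_0}\le\Lambda$.
\end{enumerate}

\begin{lemma}\label{env}
The graphs $G_n$ can be constructed on one probability space, with events $\cE_n$ determined by their environments, so that $\Pr(\cE_n)\to1$ and almost surely \ref{P1}--\ref{P6} hold as $n\to\infty$ through the values for which $\cE_n$ occurs. The constants may depend on the sample point.
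\end{lemma}
The proof is in the appendix.

\begin{remark}
From now on we fix such a sequence of environments and condition on it. By bounded convergence, it suffices to prove our theorems conditionally. Implied constants may depend on the sequence, but the constants in our bounds on the running time will not.
\end{remark}

By \ref{P1}, $d(u)=\Omega(n^{1/2}u^{-3/2})$. So every vertex that is not a hub is at least some $n_1=\Omega(\log^{1/150}n)$.

Let $e$ be an unrevealed edge with source $w\ge n_1$, and let $u<w$. Suppose that $O(\sqrt n)$ edges have been revealed. Lemma \ref{pool} with $x=\min\{w-1,\lfloor n/2\rfloor\}$, together with \ref{P2} and \ref{P4}, gives
\begin{equation}\label{edge}
\Pr(e\to u)=O\Big(\frac{y_u}{\sqrt{uw}}\Big)\ \text{ if }u\le\frac n2,\qquad
\Pr(e\to u)\le\frac{(1+o(1))y_u}{2m\sqrt{uw}}\ \text{ if }w=o(n).
\end{equation}
If at most $n^{1/4}$ edges have been revealed, then taking $x=u$ gives
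\begin{equation}\label{edge2}
\Pr(e\to u)=O\Big(\frac{a(u)}{n-u+1}\Big)\ \text{ if }u>\frac n2.
\end{equation}

\subsection{Inequalities}\label{ineq}
From the viewpoint of a vertex $v$, we represent a neighbor $u$ by the \emph{point} $(r,y)=(\sqrt{u/v},y_u)$. The ratio $Y=y/r$ equals $d(u)\sqrt{v/n}$, so it orders the neighbors by degree. Two limiting measures arise:
\begin{itemize}
\item the law $\pi$ of a \emph{left point}, in which $r$ is uniform on $(0,1)$ and $y$ is an independent $\Gamma_{m+1}$;
\item the intensity $\chi$ of \emph{right points}, which is the product of $dr$ on $(1,\infty)$ and the law of $\Gamma_m$.
\end{itemize}
For $f\in\{m-1,m\}$ we define a function $F_L$ of $f$ left points $(r_i,y_i)$, and a function $F_R$ of these and one right point $(r,y)$. They will bound the contributions of left and right neighbors to the potential.

For {\sc DCA}, put $\theta=1$, $\kappa=\frac{2}{5(m+3)}$, $\beta=\frac{19}{20}(k-1)$ and
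\[
F_L=\sum_{i=1}^fr_i(1+\kappa y_i)\one\big\{|\{j:Y_j>Y_i\}|<k\big\},\qquad
F_R=r(1+\kappa y)\one\big\{|\{j:Y_j>Y\}|<k\big\}.
\]
For {\sc NCA}, fix $\mu\in(0,\mu_m)$. Given $b\in(b_m,1)$ and $\theta\in(0,\frac14]$, put
\[
\kappa=\frac{\theta b}{m+2},\quad\beta=e^{-\theta\mu},\quad\lambda=\frac{m+2}{1-b},\quad
g(y)=\lambda^\theta\Big(1-\theta+\frac{\theta y}\lambda\Big)(1+\kappa y).
\]
The function $g$ is increasing, and $g(y)\ge y^\theta(1+\kappa y)$ by concavity of $y^\theta$. Let $Y_*=\max_iY_i$ and $y_*=\max\{y_i:Y_i=Y_*\}$, and put
\[
F_L=Y_*^{-\theta}g(y_*),\qquad F_R=Y_*^{-\theta}\big(g(y)-g(y_*)\big)\one\{Y\ge Y_*\}.
\]
Here $F_R\ge0$, because $Y\ge Y_*$ implies $y>Y\ge Y_*>y_*$.

\begin{lemma}\label{limit}
Let the left points be independent with law $\pi$. For {\sc DCA} with $m\ge6$, and for {\sc NCA} with $m\ge2$ and suitable $b,\theta$, we have for both values of $f$
\[
\E F_L<\beta\qquad\text{and}\qquad\E\int F_R\,d\chi<\beta\kappa .
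\]
\end{lemma}
\begin{proof}
For a left point, $(y,Y)$ has density $y^{m+1}e^{-y}/(m!\,Y^2)$ on $0<y<Y$. So given $Y$, the variable $y$ is a $\Gamma_{m+2}$ conditioned to be less than $Y$. Hence $\E(y\mid Y)$ is increasing in $Y$, and
\begin{equation}\label{post}
\E(y\mid Y)\le\min\{Y,m+2\},\qquad\E(y^2\mid Y)\le(m+2)(m+3).
\end{equation}

\noindent{\bf Case 1: {\sc DCA}.} By \eqref{post}, $\E(r_i(1+\kappa y_i)\mid Y_i)\le\frac75(m+2)/Y_i$. The sum of the $k$ smallest values of $1/Y_i=r_i/y_i$ is at most the sum of $r_i/y_i$ over the $k$ indices with smallest $r_i$. The $j$th smallest $r_i$ has mean $j/(f+1)\le j/m$, and $\E(1/y_i)=1/m$. As $m\ge2k$ and $k\ge3$,
\[
\E F_L\le\frac75\cdot\frac{(m+2)k(k+1)}{2m^2}\le\frac75\cdot\frac{(k+1)^2}{4k}\le\frac{14}{15}(k-1)<\beta.
\]

Now fix a right point and let $j=\lceil m/2\rceil\ge3$. If $F_R>0$, then at least $j$ of $Y_1,\dots,Y_{m-1}$ are at most $Y$. Put $q=\Pr(Y_1\le Y)=\E(1-y_1/Y)_+$. Counting triples and using Markov's inequality, we get
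\[
\Pr(F_R>0)\le\frac{\binom{2j-1}3}{\binom j3}q^3=\Big(8+\frac6{j(j-2)}\Big)q^3\le10\,\E(1-\bar y/Y)_+^3 .
\]
Here $\bar y=(y_1+y_2+y_3)/3$ is distributed as $\Gamma_{3m+3}/3$, and the last step is the AM--GM inequality. With $s=\bar y/y$ we have
\[
\int_1^\infty r(1-rs)_+^3\,dr=\frac{(1-s)_+^4(1+4s)}{20s^2}\le\frac1{800s^5}.
\]
Indeed, the maximum of $s^3(1-s)^4(1+4s)$ on $[0,1]$ is at $s=(9+\sqrt{465})/64$ and is below $0.024$. Therefore
\begin{align*}
\E\int F_R\,d\chi&\le\frac1{80}\E\big[(1+\kappa\Gamma_m)\Gamma_m^5\big]\,\E\bar y^{-5}\\
&=\frac{1+\kappa(m+5)}{80}\cdot\frac{3m+3}{3m+2}\cdot\frac{3m+6}{3m+1}\cdot\frac{3m+9}{3m-1}\cdot\frac{3m+12}{3m-2}.
\end{align*}
Each factor decreases with $m$. At $m=6$ we have $1+\kappa(m+5)<3/2$, and the last four factors have product less than 4. So the bound is below $0.075$. On the other hand, $m\le2k+1$ gives $\beta\kappa\ge\frac{19}{20}\cdot\frac{2(k-1)}{5(2k+4)}\ge0.076$.

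\smallskip\noindent{\bf Case 2: {\sc NCA}.} We let $\theta\to0$ with $b$ fixed. Then
\[
g(y)=1+\theta\Big(\log\lambda-1+\frac y{m+2}\Big)+O(\theta^2(1+y^2)).
\]
The expansions below are justified by dominated convergence, since $Y_*\ge y_1$ has a finite second negative moment and $\log Y_*$ has all moments.

By \eqref{post}, $\E y_*\le m+2$. Comparing $Y_*$ with the point of smallest $r_i$ gives
\[
\E\log Y_*\ge\E(-\log\min_ir_i)+\E\log\Gamma_{m+1}\ge H_{m-1}+H_m-\gamma.
\]
Hence $\E F_L\le1-\theta(H_{m-1}+H_m-\gamma-\log\lambda)+o(\theta)$. Choose $b$ so close to $b_m$ that the bracket exceeds $\mu$. Then $\E F_L<\beta$ for small $\theta$.

Next,
\[
\E\int F_R\,d\chi=\frac{\theta I_f}{m+2}+o(\theta),\qquad\text{where }I_f=\E\int(y-y_*)\one\{Y\ge Y_*\}\,d\chi.
\]
For a fixed right point, $(y-\E(y_*\mid Y_*))\one\{Y\ge Y_*\}$ is a nonincreasing function of $Y_*$, and this function does not depend on $f$. Since $Y_*\ge Y_1$, it follows that $I_f\le I_1$. Integrating over $r$ and then over $r_1$, with $y$ a $\Gamma_m$ and $y_1$ a $\Gamma_{m+1}$,
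\[
I_1=\E\Big[(y-y_1)\Big(\frac{yr_1}{y_1}-1\Big)_+\Big]=\E\frac{(y-y_1)_+^3}{2yy_1}=b_m.
\]
The last equality absorbs $1/(yy_1)$ into the Gamma densities. As $b_m<b$, the second inequality of the lemma holds for small $\theta$.
\end{proof}

\begin{lemma}\label{mu}
For all $m\ge2$ we have $b_m<1$ and $\mu_m>0$. Moreover $\mu_m=H_m-O(m^{-1/2})$.
\end{lemma}
\begin{proof}
View $\Gamma_{m-1}$ and $\Gamma_m$ as arrival times of independent Poisson processes. Lack of memory gives $\E(\Gamma_1-\Gamma_2)_+^3=\frac14\cdot6$ and $\E(\Gamma_2-\Gamma_3)_+^3=\frac18\cdot24+\frac3{16}\cdot6$. So $b_2=\frac38$ and $b_3=\frac{11}{32}$, whence $\mu_2=\frac52-\gamma-\log\frac{32}5>0.06$ and $\mu_3>0.7$.

In general, $\Gamma_{m-1}-\Gamma_m$ is dominated by the difference $W$ of two independent copies of $\Gamma_{m-1}$. We have $\E W^2=2(m-1)$ and $\E W^4=12m(m-1)$. By symmetry and Cauchy--Schwarz, $\E W_+^3\le(m-1)\sqrt{6m}$, so $b_m\le\sqrt{3/(2m)}$. This gives the asymptotic statement. For $m\ge4$, using $H_m-\gamma>\log m$, it also gives $\mu_m\ge\frac{11}6-\log\frac32+\log(1-\sqrt{3/8})>0$.
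\end{proof}

\section{Analysis of the main loop}\label{main}
Let $v_0,v_1,\dots$ be the walk made by the main loop of either algorithm. We may assume that $v_0$ is not a hub. When the walk reaches a vertex $v$ for the first time, we call $v$ \emph{new} and open it, revealing all its edges. A vertex is \emph{touched} if it lies on a revealed edge, possibly a loop.

We grow a tree $\cT$ rooted at $v_0$. When $v$ is opened, we attach below it a set $N^+(v)$ of neighbors, which excludes the predecessor of $v$ in $\cT$.
\begin{itemize}
\item For {\sc NCA}, $N^+(v)$ consists of the next vertex of the walk.
\item For {\sc DCA}, $N^+(v)$ consists of those $u$ for which fewer than $k$ neighbors of $v$ have degree greater than $d(u)$. This allows for all ways of breaking ties.
\end{itemize}
Each vertex counts as its own ancestor and descendant. Opening $v$ causes a \emph{collision} if
\begin{enumerate}[label=\textbf{(C\arabic*)}]
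\item\label{C1} two left edges of $v$ have the same target, or
\item\label{C2} a newly revealed edge joins $v$ to a vertex already in $\cT$, or
\item\label{C3} a vertex of $N^+(v)$ lies on more than one revealed edge.
\end{enumerate}
Until the first collision, the walk moves along edges of $\cT$, and every new vertex has $m-1$ or $m$ unrevealed left edges.

Call $v$ \emph{old} if $v\le n/\sqrt\Delta$. If $d(v_0)\ge\Delta$, put $T_0=0$. Otherwise $T_0$ will be of order a fixed power of $\Delta$, chosen in Section \ref{start}. We stop the exploration at the first time $t=\tau$ at which one of the following occurs. The first four conditions are tested before $v_t$ is opened.
\begin{enumerate}[label=\textbf{(T\arabic*)}]
\item\label{T1} $v_t$ is a hub.
\item\label{T2} $\sum_{u\in\{v_0,\dots,v_t\}}u^{-1/4}>1$.
\item\label{T3} $t>T_0$, and $v_t$ is new but not old.
\item\label{T4} $t>\log^2n$.
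\item\label{T5} Opening $v_t$ causes a collision.
\end{enumerate}
By \ref{T2} and \ref{P1}, the number of revealed edges is always $O(\sqrt n)$. So \eqref{edge} is always available.

Put $\rho=\beta$ for {\sc NCA}, and $\rho=\frac\beta k+\frac{k-1}{k\beta}$ for {\sc DCA}. In the second case $1<\beta<k-1$, so $\rho<1$ in both cases. Our goal is the following.

\begin{lemma}\label{MAIN}
Let $J=\dfrac{\theta\log n}{2\log(1/\rho)}$. W.h.p.\ $v_\tau$ is a hub, and $\tau\le T_0+J$ for {\sc NCA}, while $\tau\le4(T_0+J)+5$ for {\sc DCA}.
\end{lemma}

Let $h_t$ be the depth of $v_t$ in $\cT$, continued after time $\tau$ by increments of $+1$. The {\sc NCA} walk always moves away from the root. The {\sc DCA} walk may backtrack, but it takes any given edge with probability at most $1/k\le1/3$. So in both cases $h_t$ increases with conditional probability at least $2/3$. Comparison with a biased random walk shows that, given the history at a stopping time $s$,
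\begin{equation}\label{depth}
\Pr(\exists t>s:h_t<h_s)\le\tfrac12,\qquad
\Pr(\exists j\ge j_0:h_{s+j}<h_s+j/4)=O(e^{-cj_0}),
\end{equation}
for some absolute constant $c>0$.

\subsection{Analyzing one step}
To control collisions we use
\[
Z=\sum_{u\text{ touched}}u^{-2/3}+\sum_{u\in\cT}u^{-0.49}.
\]

\begin{lemma}\label{step}
Suppose that the exploration is about to open an old vertex $v$. Conditionally on the history, and uniformly over such histories, the following hold for large $n$.
\begin{enumerate}[label=(\alph*)]
\item $\E\big(\one\{\text{no collision}\}\sum_{u\in N^+(v)}V(u)\big)\le\beta V(v)$.
\item The probability of a collision is $O((1+Z)v^{-1/4})$. The expected increase in $Z$, counted only when there is no collision, is $O(v^{-1/4})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) It suffices to consider a sequence of histories in which the number $f$ of unrevealed left edges of $v$ is constant. Since $v$ is old and is not a hub, $v\to\infty$ and $v/n\to0$.

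Take the points of the $f$ new targets as the left points. If there is no collision, then
\begin{equation}\label{dom}
v^{-\theta/2}\sum_{u\in N^+(v)}V(u)\le F_L+\sum F_R,
\end{equation}
where the last sum is over the newly revealed right neighbors. For {\sc DCA} this is immediate. For {\sc NCA}, the chosen point has $Y\ge Y_*$, so
\[
r^\theta(1+\kappa y)=Y^{-\theta}y^\theta(1+\kappa y)\le Y_*^{-\theta}g(y).
\]
If it is a left point, the last expression is at most $F_L$. If it is a right point, it equals $F_L+F_R$.

Let $\pi_v$ give mass $y_u/(2m\sqrt{uv})$ to the point of each $u<v$. Let $\chi_v$ give mass $1/(2\sqrt{uv})$ to the point of each $u>v$. Reveal the left edges one at a time. By \eqref{edge}, the joint law of their points is at most $(1+o(1))\pi_v^f$. Given them, the probability that $u>v$ has an unrevealed edge to $v$ is $O(y_v\chi_v(u))$, and it is at most $(1+o(1))y_v\chi_v(u)$ if $u=O(v)$. For fixed $R$, the expectation of the right side of \eqref{dom} is therefore at most
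\begin{equation}\label{three}
(1+o(1))\Big(\int F_L\,d\pi_v^f+y_v\iint_{r\le R}F_R\,d\pi_v^f\,d\chi_v\Big)+O(y_v)\iint_{r>R}F_R\,d\pi_v^f\,d\chi_v.
\end{equation}

By \ref{P1}, for each $p\ge0$ and uniformly in $\delta\le1\le R$ and $s>0$,
\begin{equation}\label{tails}
\int_{r\le\delta}y^p\,d\pi_v=O(\delta),\qquad\int_{R<r\le2R}y^p\,d\chi_v=O(R),\qquad\pi_v(Y\le s)=O(s^2).
\end{equation}
For the last estimate, note that $Y\le s$ implies $y\le s^2r^2/y$. So such a vertex $u$ has mass at most $s^2/(vy_u)$.

By \ref{P2} and \eqref{tails}, $\pi_v\to\pi$ weakly, and $\chi_v\to\chi$ weakly on $r\le R$. The functions $F_L,F_R$ are continuous almost everywhere for the limiting measures. By \eqref{tails}, the first two integrals in \eqref{three} stay bounded when their integrands are squared. (For {\sc NCA}, use $Y_*^{-4\theta}\le1+Y_1^{-1}$ and Cauchy--Schwarz.) Hence these two integrals converge to the corresponding integrals for $\pi$ and $\chi$.

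It remains to bound the third integral. For {\sc DCA}, $F_R$ vanishes unless three left points have $Y_i\le y/r$. For {\sc NCA}, $F_R\le g(y)Y_1^{-\theta}\one\{Y_1\le y/r\}$. In both cases \eqref{tails} gives $\int F_R\,d\pi_v^f=O((1+y^7)r^{-3/2})$. Summing over dyadic ranges of $r$ shows that the third integral is $O(R^{-1/2})$. The inequalities of Lemma \ref{limit} are strict, so for large $R$ and then large $n$, \eqref{three} is at most $\beta(1+\kappa y_v)$.

(b) We use $y_u=O(u^{0.01})$. By \eqref{edge}, for every $u\ne v$,
\begin{equation}\label{adj}
\Pr(\text{a new edge joins $u$ to $v$})=O((uv)^{-0.49}).
\end{equation}
If $u>v$ lies in $N^+(v)$ and \ref{C1} does not occur, then some new left neighbor has degree at most $d(u)$. By \eqref{tails}, the latter event has probability $O(y_u\sqrt{v/u})$. Multiplying by the bound $O(y_v/\sqrt{uv})$ for the edge $uv$ gives $O(u^{-0.98})$. Using \eqref{adj} when $u<v$, we conclude that for every $u$,
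\begin{equation}\label{fwd}
\Pr(u\in N^+(v)\text{ and \ref{C1} does not occur})=O(u^{-2/3}v^{-1/4}).
\end{equation}
Similarly, the probability of \ref{C1}, or of two new edges from a right neighbor in $N^+(v)$, is
\[
O\Big(\sum_{u<v}\frac{y_u^2}{uv}+\sum_{u>v}\frac{y_v^2}{uv}\,y_u\sqrt{v/u}\Big)=O(v^{-1/2}).
\]
The remaining collisions are covered by summing \eqref{adj} over $\cT$ and \eqref{fwd} over the touched vertices. Finally, \eqref{adj} and \eqref{fwd} bound the expected increase in $Z$ by $O(v^{-1/4}\sum_uu^{-0.49-2/3})=O(v^{-1/4})$.
\end{proof}

\subsection{Analyzing many steps}
\begin{lemma}\label{sub}
Suppose that the walk arrives at a new vertex $v$ at a stopping time $s\le\tau$. Let $X\ge1$ satisfy $XV(v)\le(n/\sqrt\Delta)^{\theta/2}$. With conditional probability at least $1-1/X$, every descendant of $v$ that is visited by time $\tau$ is old, and is first visited no later than
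\[
s+\frac{\log(XV(v))}{\log(1/\rho)}.
\]
\end{lemma}
\begin{proof}
For $s\le t\le\tau$ we define $\Phi_t$ on arrival at $v_t$, before any opening. For {\sc NCA} let $\Phi_t=V(v_t)$. For {\sc DCA} let
\[
\Phi_t=\sum_u\beta^{-\operatorname{dist}(v_t,u)}V(u),
\]
where $u$ runs over the unopened descendants of $v$ and distances are taken in $\cT$. Put $\Phi_t=0$ for $t>\tau$. Then $\Phi_s=V(v)$.

We claim that $\Phi_{t+1}$ has conditional expectation at most $\rho\Phi_t$, unless $v_t$ is a new descendant of $v$ that is not old. For {\sc NCA} this is Lemma \ref{step}(a). For {\sc DCA}, opening a descendant $v_t$ replaces the term $V(v_t)$ by $\beta^{-1}\sum_{u\in N^+(v_t)}V(u)$, and by Lemma \ref{step}(a) this does not increase the expectation. The move that follows goes towards any given unopened vertex with probability at most $1/k$, and otherwise goes away from it. So it multiplies each term, in expectation, by at most $\frac\beta k+\frac{k-1}{k\beta}=\rho$. This proves the claim.

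Let $\sigma$ be the first time at which $\Phi_t>X\rho^{t-s}V(v)$. A descendant first visited at a time $t<\sigma$ satisfies
\[
1\le v_t^{\theta/2}\le V(v_t)\le\Phi_t\le X\rho^{t-s}V(v).
\]
So it is old, and $t$ obeys the stated bound. In particular $\rho^{-(t-s)}\Phi_t$, stopped at $\sigma$, is a nonnegative supermartingale. Hence $\Pr(\sigma<\infty)\le1/X$.
\end{proof}

\begin{lemma}\label{green}
Let $A=\sum u^{-1/4}$, summed over the distinct non-hub vertices visited by time $\tau$. Then $\E A=o(1)$.
\end{lemma}
\begin{proof}
Let $n_1\le x\le\sqrt n$, and suppose that the walk arrives at a new vertex $v\le x$ at time $s$. By \ref{P1}, $V(v)=O(x^{3\theta/4})$, so Lemma \ref{sub} applies with $X=10$. Combine it with \eqref{depth}. For a suitable constant $C$, with conditional probability at least $1-\frac1{10}-\frac12-o(1)\ge\frac13$, all of the following hold:
\begin{itemize}
\item no descendant of $v$ is first visited after time $s+C\log x$;
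\item the walk stays among the descendants of $v$ until time $\tau$;
\item $h_{s+j}>h_s+C\log x$ for $j=\lceil5C\log x\rceil$.
\end{itemize}
Together these force $\tau<s+j$.

Thus each visit to a new vertex in $[x]$ is followed, with probability at least $1/3$, by the end of the exploration within $O(\log x)$ steps. So the expected number of vertices of $[x]$ that are visited is $O(\log x)$. Summing over dyadic ranges, and using \ref{T4} for the vertices above $\sqrt n$, we get
\[
\E A=O(n_1^{-1/4}\log n_1+n^{-1/8}\log^2n)=o(1).\qedhere
\]
\end{proof}

\subsection{Getting started}\label{start}
Lemma \ref{sub} does not apply at a typical starting vertex, so the first few steps need a separate argument. Call a vertex of $\cT$ \emph{low} if all its ancestors, itself included, have degree less than $\Delta$. Call it a \emph{gateway} if its degree is at least $\Delta$ and its other ancestors are low.

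Put $X=\Delta^{\theta/2}$. A gateway $v$ with $y_v\le\Lambda$ has $\sqrt{v/n}\le\Lambda/\Delta$. Hence
\begin{equation}\label{gate}
XV(v)=O(n^{\theta/2}\Delta^{-3\theta/10}),
\end{equation}
and Lemma \ref{sub} applies to $v$. If $d(v_0)\ge\Delta$, then $v_0$ is such a gateway by \ref{P6}. The next lemma deals with the other case.

\begin{lemma}\label{early}
Suppose that $d(v_0)<\Delta$. We can choose $T_0=\Delta^{O(1)}$ so that w.h.p.
\begin{enumerate}[label=(\alph*)]
\item $\tau>T_0$, and $Z=O(1)$ after the step at time $T_0$;
\item there is a gateway $v$, visited by time $T_0$, that satisfies \eqref{gate} and the conclusion of Lemma \ref{sub}, and $v_t$ is a descendant of $v$ for all $T_0\le t\le\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
For now let $T_0$ be any integer of size $\Delta^{O(1)}$. Call the opening of a vertex $v$ at a time $t\le T_0$ \emph{bad} if
\begin{enumerate}[label=(\roman*)]
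\item $v$ has a new neighbor smaller than $v/\log n$, or
\item a new edge joins $v$ to a touched vertex, or two new edges are parallel, or
\item $d(v)<\Delta$ and $v$ has a new neighbor $u$ with $y_u>\Lambda$.
\end{enumerate}
By \ref{P6}, $v_0\ge n/(\Lambda\Delta)^2$. So until the first bad opening, every vertex seen is at least $n^{0.99}$, and by \ref{P1} it has degree at most $n^{0.01}$. Using \ref{P3} for the loops, there are $O(n^{0.02})$ revealed edges and touched vertices. Thus both \eqref{edge} and \eqref{edge2} apply.

By \eqref{edge} and \ref{P1}, event (i) has probability $O(\log^{-1/2}n)$. By \eqref{edge}, \eqref{edge2} and \ref{P4}, an unrevealed edge with source at least $n^{0.99}$ has any specified target with probability $O(n^{-0.3})$. As $a(v)\le n^{0.01}$, event (ii) has probability $O(n^{-1/4})$.

For (iii), fix $p\ge1$. If $u>n/2$ and $y_u>\Lambda$, then $a(u)>\Lambda/2$. So the expected number of offending left neighbors is
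\[
O(\Lambda^{-p})\Big(\sum_{u<v}\frac{y_u^{p+1}}{\sqrt{uv}}+\sum_{u>n/2}\frac{a(u)^{p+1}}{n-u+1}\Big).
\]
The expected number of offending right neighbors is
\[
O(\Lambda^{-p})\sum_{u>v}\frac{y_vy_u^p}{\sqrt{uv}}\ \text{ if }v\le\frac n2,\qquad
O(\Lambda^{-p})\sum_{u>v}\frac{a(v)a(u)^p}{n-v+1}\ \text{ if }v>\frac n2.
\]
By \ref{P1}, \ref{P5} and $d(v)<\Delta$, each of these is $O(\Delta^2\Lambda^{-p})$. Taking $p$ large, we see that w.h.p.\ there is no bad opening. This gives (a).

Next suppose that a low vertex $v$ is opened before time $T_0$, with no earlier bad opening. Let $e$ be an unrevealed left edge of $v$, and let $x=\min\{v-1,\lfloor n/\Delta^3\rfloor\}$. For $x<z<v$, the ratio $a'(z)/Q'(z)$ is $O(y_z/z)$ if $z\le n/2$, and $O(a(z)/(n-z+1))$ otherwise. These ratios are all $o(1)$, and by \ref{P1} and \ref{P5} their sum is $O(\log\Delta)$. So Lemma \ref{pool} gives $\Pr(e\to[x])\ge\Delta^{-O(1)}$.

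Given $e\to[x]$, the same lemma bounds the probability that the target has degree less than $\Delta$ by $x\Delta/Q'(x)=O(\Delta^{-1/2})$. If $v$ has a neighbor of degree at least $\Delta$ and there is no collision, then the walk moves to such a neighbor with probability at least $1/k$. Hence there is a constant $C$, independent of $T_0$, such that each opening of a low vertex is followed by a step to a new gateway with probability at least $\Delta^{-C}$. We now fix $T_0=4\lceil\Delta^{C+1}\rceil$.

Let $L=\lceil\log\Delta\rceil$. To reach another gateway, the walk must leave the subtree of the previous one. By \eqref{depth}, it visits more than $L$ gateways with probability at most $2^{-L}$. On the other hand, a binomial variable with parameters $T_0/4$ and $\Delta^{-C}$ exceeds $L$ w.h.p. It follows that w.h.p.\ fewer than $T_0/4$ low vertices are opened before time $T_0$.

By \eqref{depth}, w.h.p.\ $h_t\ge T_0/4$ for all $t\ge T_0$. The ancestors of $v_{T_0}$ at depths less than $T_0/4$ cannot all be low, so one of them is a gateway $v$. The walk never leaves its subtree after time $T_0$. Since (iii) does not occur, every gateway visited by time $T_0$ satisfies \eqref{gate}. The probability that the conclusion of Lemma \ref{sub} fails for one of the first $L$ of them is at most $L/X=o(1)$. This proves (b).
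\end{proof}

\begin{proof}[Proof of Lemma \ref{MAIN}]
W.h.p.\ there is a gateway $v$ as in Lemma \ref{early}(b). (When $d(v_0)\ge\Delta$, take $v=v_0$ and use Lemma \ref{sub}.) Since $XV(v)\le n^{\theta/2}$, every vertex first visited after time $T_0$ and by time $\tau$ is old, and is visited by time $T_0+J$. This rules out \ref{T3}.

For {\sc NCA} every vertex of the walk is new, so $\tau\le T_0+J$. For {\sc DCA}, \eqref{depth} shows that w.h.p.\ $h_t>T_0+J$ at $t=\lceil4(T_0+J)\rceil+4$. A vertex of that depth cannot have been visited by time $T_0+J$, so $\tau<t$. This gives the stated bounds and rules out \ref{T4}.

If $v_\tau$ is not a hub, then \ref{T2} requires $A>1$. By Lemma \ref{green}, this has probability $o(1)$.

It remains to exclude a collision at an opening not covered by Lemma \ref{early}(a). All such openings are of old vertices, and $Z=O(1)$ before the first of them. By Lemma \ref{step}(b) and \ref{T2}, the expected total increase in $Z$ before any collision is $O(1)$. So $Z$ exceeds a large constant $K$ with probability $O(1/K)$. The probability of a collision while $Z\le K$ is $O(K\E A)=o(1)$. Letting $K\to\infty$ rules out \ref{T5}.
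\end{proof}

\subsection{Exiting the main loop with success}
Here we follow \cite{FP}. Let $U$ be the set of vertices of degree at least $n^{1/2}/\log^{1/20}n$, and let $K=\lfloor\log^{1/49}n\rfloor$. By \ref{P1},
\[
\Omega(n^{1/2}u^{-3/2})\le d(u)\le O(n^{1/2}u^{-0.499}).
\]
So every hub lies in $[K]$, and $[K]\subseteq U\subseteq[\log^{1/9}n]$.

The subgraph induced by $[K]$ is $G_K$. For $m\ge2$ this is connected w.h.p.\ as $K\to\infty$ \cite{BR}. Thus Step 3 starts in the component of vertex 1 in the subgraph induced by $U$. A connected graph with $\nu$ vertices and $E$ edges has expected cover time $O(\nu E)$ \cite{AKLLR}. So Step 3 makes $O(|U|^2)$ moves in expectation, and each move reads $O(|U|)$ entries of a sorted list. It therefore takes time $o(\log n)$ w.h.p.

For {\sc NCA} we have $J=\log n/(2\mu)$, where $\mu<\mu_m$ is arbitrary. As $T_0=o(\log n)$, Theorem \ref{upper} follows from Lemma \ref{MAIN}.

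For {\sc DCA}, $J$ is $\log n$ times a constant depending only on $m$. So w.h.p.\ the main loop succeeds before its limit of $2\omega\log_{4/3}n$ rounds. As noted in \cite{FP}, the initial random walk takes $O(\log n)$ steps w.h.p.\ \cite{MPS}. It ends within variation distance $o(1)$ of the degree-proportional random start. This proves Theorem \ref{dca}.\qed

\section{The lower bound}\label{seclower}
We prove Theorem \ref{lower}, allowing the search to know the environment. Let $N=\lfloor n/\log^2n\rfloor$. By \ref{P2}, $S(N)/(2mn)=o(1)$. So w.h.p.\ $v_0$ and all uniformly random vertices requested in the first $\log n$ steps exceed $N$. We halt the search if this fails.

Let $M_t$ be the minimum of $N$ and the indices seen in the first $t$ steps, and let $\hat M_t=\max\{M_t,\log n\}$. Suppose that $M_t>\log n$. The next vertex opened is at least $M_t$, so only its unrevealed left edges can reduce $M_t$. There are at most $m$ of these, and we reveal them one at a time.

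Apart from loops, no edge revealed in an earlier step has target below $M_t$. So $Q'(M_t-1)\ge Q(M_t-1)-m$ throughout this step. Fix $\delta>0$. By Lemma \ref{pool} and \ref{P2}, each of these edges $e$ satisfies, conditionally on the earlier ones,
\[
\Pr(e\to[x])\le\frac{S(x)}{Q(M_t-1)-m}\le e^\delta\sqrt{x/M_t}\qquad\text{for }\log n\le x<M_t.
\]
Hence for $s>\delta$, given the history,
\[
\Pr\Big(\tfrac12\log\frac{\hat M_t}{\hat M_{t+1}}\ge s\Big)\le1-(1-e^{\delta-s})^m.
\]
This is trivially true when $M_t\le\log n$ as well. The right side is the tail of $\delta$ plus the maximum of $m$ independent rate one exponentials, a variable with mean $H_m+\delta$. Thus $\frac12\log(N/\hat M_t)$ is stochastically dominated by a sum of $t$ independent copies of that variable.

Take $t=\lfloor\frac{1-\e}{2H_m}\log n\rfloor$ and $\delta=\e/4$. The law of large numbers gives $\log(N/\hat M_t)\le(1-\e/2)\log n$ w.h.p. So every vertex seen has index at least $n^{\e/2-o(1)}$.\qed

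\section{Concluding remarks}\label{conc}
We have found the order of the time needed to reach vertex 1 locally, for every $m\ge2$. The optimal leading constant is determined up to a factor $1+O(1/(\sqrt m\log m))$.

For $m=2,3$, {\sc DCA} always moves to a neighbor of largest degree. It is trapped at two adjacent vertices of degree $2m+2$ whose other neighbors all have degree at most $m+1$. The root of the P\'olya-point tree belongs to such a pair with positive probability, because its numbers of right children are conditionally independent Poisson variables with positive means. That tree is the local limit of $G_n$ \cite{BBCS,GHHR}, and the stationary distribution is at least half the uniform one. So {\sc DCA} fails with probability bounded away from zero. This answers the question of \cite{FP} about $m=2$ in the negative.

We leave the following questions open.
\begin{itemize}
\item Does {\sc DCA} run in time $O(\log n)$ for $m=4,5$? Our argument needs $k\ge3$.
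\item For fixed $m$, is the optimal number of steps asymptotic to $c_m\log n$, and if so, what is $c_m$?
\item Does the algorithm of \cite{BBCKL} also take only $O(\log n)$ steps?
\end{itemize}

\appendix
\section{Proofs of properties (P1)--(P6)}
In this appendix probabilities are unconditional. We use the standard embedding of preferential attachment in Yule processes; see \cite{AGS}.

Let $\xi_1,\xi_2,\dots$ be independent rate one Yule processes, each beginning with one individual. Start $\xi_1$ at time $\sigma_0=0$. Start $\xi_{j+1}$ at the time $\sigma_j$ of the $j$th birth overall. If that birth occurs in $\xi_i$, give the $j$th edge the target $\lceil i/m\rceil$. Just before this birth there are $2j-1$ individuals, and the resulting attachment probabilities are exactly those defining $G_n$. The gaps $\sigma_j-\sigma_{j-1}$ are independent exponentials of rate $2j-1$, so $\sigma_j-\frac12\log j$ converges almost surely.

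Let $B_u(t)=\sum_{\lceil i/m\rceil=u}\xi_i(t)$, with each process read on its own clock. The $B_u$ are independent Yule processes started from $m$, and
\begin{equation}\label{yule}
B_u(\sigma_{mn}-\sigma_{mu-1})\le d(u)\le B_u(\sigma_{mn}-\sigma_{m(u-1)}).
\end{equation}
Almost surely, both arguments are $\frac12\log(n/u)+O(1)$ uniformly in $u\le n$, and the error tends to zero as $u\to\infty$.

The martingale $e^{-t}B_u(t)$ converges almost surely, and in every $L^p$, to a variable $\eta_u$ distributed as $\Gamma_m$. Put
\[
D_u=\sup_te^{-t}B_u(t),\qquad D_u'=\sup_te^t/B_u(t).
\]
By Doob's inequality, $D_u$ has all moments. By Jensen's inequality, $e^t/B_u(t)\le\E(\eta_u^{-1}\mid B_u(t))$. Since $\E\eta_u^{-3/2}<\infty$ for $m\ge2$, Doob's inequality also gives $\E D_u'<\infty$.

\subsection*{Proof of (P1)}
By \eqref{yule}, $y_u\le CD_u$ and $y_u^{-1}\le CD_u'$ for all $u\le n$, with one almost surely finite $C$. Now apply the strong law of large numbers to $D_u^p$ and $D_u'$.

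\subsection*{Proof of (P2)}
With $\eta_u$ in place of $y_u$, the weak convergence follows from the strong law. Put $\e_u(s)=\sup_{t\ge s}|e^{-t}B_u(t)-\eta_u|$, so that $\E\e_u(s)\to0$ as $s\to\infty$. For fixed $\delta$ and $s$, \eqref{yule} gives
\[
|y_u-\eta_u|\le\e_u(s)+o(1)D_u\qquad\text{uniformly for }\delta v\le u\le R^2v.
\]
By the strong law again, the average of $|y_u-\eta_u|$ over this range tends to zero. Letting $\delta\to0$ proves the weak convergence.

Finally, $S(v)/\sqrt{vn}=v^{-1}\sum_{u\le v}y_u\sqrt{v/u}$. This tends to $2m$, because \ref{P1} controls the terms with large $y_u$ or small $u/v$. Also $Q(v)=S(v)-2mv\sim S(v)$.

\subsection*{Proof of (P3)}
Vertex $u$ has a loop with probability $O(1/u)$. So the sum, extended over all $u\ge1$, has finite expectation.

\subsection*{Proof of (P4) and (P5)}
Let $u>n/2$, and let $p$ be a positive integer. If $u$ has so far been a target $a$ times, it is the next target with probability $O((a+1)/n)$. So each of the $m(n-u+1)$ edges with source at least $u$ increases $\E a^p$ by $O((1+\E a^p)/n)$. This gives
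\[
\E a(u)^p=O((n-u+1)/n).
\]
Taking $p=1$ shows that w.h.p.\ $a(u)=0$ for all $u>n-n^{1/3}$. It also follows that the sum in \ref{P5} has expectation at most some constant $C_p$. By Markov's inequality, with probability at least $1-1/\log\Delta$ that sum is at most $2^pC_p\log\Delta$ for all $p$ simultaneously.

Each of the $m(n-x)$ edges with source above $x$ has its target in $[x]$ with conditional probability at least $x/n$. By the Chernoff bound, w.h.p.\ $Q(x)\ge x(n-x)/n$ for all $n^{1/3}\le x\le n-n^{1/3}$. We include these three events in $\cE_n$.

By \ref{P2}, there are constants $x_0,\delta>0$ such that $Q(x)\ge\sqrt{xn}$ for $x_0\le x\le\delta n$ and large $n$. The Chernoff estimate covers $x>\delta n$, and \ref{P4} follows.

\subsection*{Proof of (P6)}
For a prescribed $v_0$, both $y_{v_0}$ and $y_{v_0}^{-1}$ are tight, by the proof of \ref{P1}. If $v_0>\Delta$, it has a loop with probability $o(1)$. If $v_0\le\Delta$, it is a hub for large $n$ by \ref{P1}.

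For a random start, \ref{P1} and \ref{P3} show that the vertices with a loop or with $y_u\notin[\Lambda^{-1},\Lambda]$ have total degree $o(n)$. So w.h.p.\ $v_0$ is not one of them. In either case we include the resulting event in $\cE_n$. This completes the proof of Lemma \ref{env}.\qed

\end{document}
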